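# On Black-Box Approximability of MaxMin Independent Set Reconfiguration

Claude

*Autonomous unpublished manuscript*

**Abstract.** MaxMin Independent Set Reconfiguration asks to turn one independent set into another, by additions and removals, while keeping the smallest intermediate set as large as possible. Hoang, Ohsaka, Saito, and Tamura asked whether approximation algorithms for Maximum Independent Set can be applied to this problem as a black box.

Firstly, we give such a reduction for every graph class in which two independent sets with few edges between them can be exchanged cheaply. It loses only a factor $1+\varepsilon$ on every class that excludes an induced minor. Among other consequences, this gives approximation schemes for disk graphs, polygons, and graphs of bounded clique-width.

Secondly, we prove a trichotomy for all classes defined by a finite set $\mathcal H$ of forbidden induced subgraphs. If $\mathcal H$ contains a disjoint union of paths and subdivided claws, there is a quasi-polynomial-time approximation scheme. If it does not, but contains a forest, then one constant factor is PSPACE-hard, while a larger one is achieved by sequences of quasi-polynomial length. In all other cases a polynomial factor is PSPACE-hard.

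Lastly, we settle two further questions of the same authors. There is a polynomial-time approximation scheme for treewidth $O(\log n)$. Under the Small Set Expansion Hypothesis, the optimal factor for $d$-degenerate graphs is $\Theta(d/\log d)$.

## 1 Introduction

A reconfiguration problem asks how to move between two solutions of a combinatorial problem by small steps. In *MaxMin Independent Set Reconfiguration* (MMISR), introduced by Ito et al. [IDH+11], the solutions are the independent sets of a graph and a step adds or removes vertices. The objective is the size of the smallest set visited.

MMISR is at least as hard to approximate as *Maximum Independent Set* (MIS), and it has a second source of difficulty: a good sequence may be exponentially long. The exact problem is PSPACE-hard already at bounded bandwidth [Wro18]. Approximation is PSPACE-hard within some constant on subcubic graphs, and within $n^{\Omega(1)}$ on general $n$-vertex graphs [Ohs23, HO24].

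The first approximation algorithms are due to Hoang, Ohsaka, Saito, and Tamura [HOST26]. They obtained the factor $n/\log n$ in general, a factor of about $d$ for $d$-degenerate graphs, and approximation schemes for bounded treewidth and for excluded minors. Their discussion leaves three questions.

1. Can an approximation algorithm for MIS be used as a black box? Such an algorithm returns one large set, and that set may be unreachable from the prescribed endpoints.
2. Is there an approximation scheme for superconstant treewidth, say $\log n$?
3. Where between $\sqrt d$ and $d$ is the optimal factor for $d$-degenerate graphs?

### 1.1 Contributions

Our main results are a black-box reduction and a classification that shows how far such reductions can go. Tables 1 and 2 list the consequences. Throughout, $\mathcal S$ is the set of graphs in which each component is a path or a subdivided claw.

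**Table 1.** Algorithmic results. Here $\varepsilon>0$ is fixed, and $\rho$ is the factor of any MIS algorithm for the class, used as an oracle.

| Class of graphs | Factor | Run time | Reference |
|---|---|---|---|
| $H$-induced-minor-free | $(1+\varepsilon)\rho$ | quasi-polynomial | Theorem 5.1 |
| Disks; bounded clique-width | $1+\varepsilon$ | polynomial | Theorem 5.1 |
| Axis-parallel rectangles | $2+\varepsilon$ | polynomial | Theorem 5.1 |
| Polygons | $1+\varepsilon$ | quasi-polynomial | Theorem 5.1 |
| $H$-free, $H\in\mathcal S$ | $1+\varepsilon$ | quasi-polynomial | Theorem 5.3 |
| $H$-free, $H$ a forest | $O(\rho)$ | quasi-polynomial | Theorem 5.5 |
| Treewidth $O(\log n)$ | $1+\varepsilon$ | polynomial | Theorem 5.7 |
| Degeneracy $d$ (fixed) | $O(d/\log d)$ | polynomial | Theorem 5.8 |

**Table 2.** Inapproximability results. The set $\mathcal H$ is finite, and SSEH is the Small Set Expansion Hypothesis.

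| Class of graphs | Factor | Hardness | Reference |
|---|---|---|---|
| $\mathcal H$-free, $\mathcal H\cap\mathcal S=\emptyset$ | $1+\Omega(1)$ | PSPACE-hard | Theorem 6.2 |
| $\mathcal H$-free, no forest in $\mathcal H$ | $n^{\Omega(1)}$ | PSPACE-hard | Theorem 6.3 |
| Bipartite, degeneracy $d$ | $\Omega(d/\log d)$ | SSEH, $\mathsf{NP}\not\subseteq\mathsf{BPP}$ | Theorem 6.6 |

**A black-box reduction.** Call a class $\lambda$-*linkable* if any two independent sets of the same size $m$, with sufficiently low edge density between them, are joined by a sequence of value at least $\lambda m$. On such a class, every $\rho$-approximation for MIS gives a $(1+\varepsilon)\rho/\lambda$-approximation for MMISR (Theorem 4.1). The reduction takes time $n^{O(\log n)}$, and polynomial time if the class has bounded VC-dimension.

The classes we treat may contain arbitrarily large bicliques. The optimum can then be far below the sizes of the endpoints, and a good sequence may have to use vertices outside both of them.

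**A trichotomy.** For every finite $\mathcal H$, MMISR on $\mathcal H$-free graphs falls into one of three cases (Theorem 6.5).

- If $\mathcal H$ meets $\mathcal S$, every factor $1+\varepsilon$ is achievable in quasi-polynomial time.
- If $\mathcal H$ misses $\mathcal S$ but contains a forest, some constant factor is PSPACE-hard, but a larger constant factor has certificates of quasi-polynomial size.
- If $\mathcal H$ contains no forest, a polynomial factor is PSPACE-hard.

Hence, unless PSPACE has nondeterministic quasi-polynomial-time algorithms, the threshold for PSPACE-hardness is $1$, a larger constant, or a polynomial. No other behaviour occurs.

**Treewidth and degeneracy.** We answer the second question with a $(1+\varepsilon)$-approximation in time $(2^wn)^{O(1/\varepsilon)}$ for treewidth $w$. For the third question, the answer under SSEH is $\Theta(d/\log d)$. The lower bound holds for bipartite graphs, where MIS is easy. Without SSEH we obtain $\Omega(d/\log^2d)$ (Remark 6.8).

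**Discussions.** The factor $(1+\varepsilon)\rho$ is essentially the best possible. If we add a disjoint $K_{n,n}$ to $G$ and take its sides as the endpoints, the optimum is $\alpha(G)$ [IDH+11, HOST26]. Rectangle graphs and string graphs are closed under this operation. So MIS and MMISR have the same polynomial-time approximation threshold on rectangle graphs, and the same quasi-polynomial-time threshold on string graphs.

We do not improve the factor for general graphs, where the first question was originally posed. By the third case of the trichotomy, a black-box reduction must lose a polynomial factor there, barring a collapse of PSPACE. We also leave open whether $n^{O(\log n)}$ can be made polynomial for every class that excludes a forest.

### 1.2 Organisation

Section 1.3 covers earlier work, Section 2 fixes notation, and Section 3 outlines the proofs. Section 4 proves the black-box reduction. Section 5 contains the algorithms for particular classes. Section 6 contains the lower bounds and completes the trichotomy.

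### 1.3 Related work

**Reconfiguration on hereditary classes.** Exact reconfiguration of independent sets is polynomial on claw-free graphs [BKW14] and PSPACE-complete on $H$-free graphs for $H\notin\mathcal S$ [BBM24]. De Berg, Jansen, and Mukherjee [BJM18] bounded the number of vertices that must be temporarily removed, in terms of the bipartite members of a class. Linkability is a condition of the same kind, but it concerns only the sparse bipartite members.

**Approximability of reconfiguration.** Ohsaka [Ohs23] derived PSPACE-hardness of approximation from a hypothesis that was then proved in [HO24, GKM+25]. Optimal PSPACE-hardness is now known for reconfiguration of $q$-CSPs [HO26]. For MMISR, [HOST26] proved hardness of the factor $\Omega(\sqrt\Delta)$ at maximum degree $\Delta$ and, under SSEH, of $n^{1-\varepsilon}$ on bipartite graphs.

**Approximability of MIS.** MIS is NP-hard on $\mathcal H$-free graphs when $\mathcal H$ is finite and misses $\mathcal S$ [Pol74, Ale82]. In the remaining cases it has a quasi-polynomial-time approximation scheme [CPPT20], and even an exact quasi-polynomial-time algorithm [GLM+24]. For recent algorithms on general graphs, see [Lov26] for MIS and [Man26] for the related balanced biclique problem.

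**Borrowed techniques.** Lemma 4.2, which dominates all heavy vertices by a small part of the solution, comes from [CPPT20] and is in the spirit of graph containers [KW82]. Lemma 5.4 combines the Gyárfás path argument with an observation of Derhy and Picouleau [DP09]. Separator theorems of this type for wider classes appear in [CCL+25]. Our lower bounds adapt Poljak's subdivision [Pol74], the sparse blow-ups used for MIS in [BTTW20], and the tuple constructions for SSEH in [RST12, Man18].

## 2 Preliminaries

Graphs are finite and simple, and $n$ is the order of the input graph. We write $\alpha(G)$ for the independence number. The set $N(X)$ consists of the vertices with a neighbour in $X$, and $N[X]=X\cup N(X)$. Two sets are *anticomplete* if they are disjoint and no edge joins them.

A *reconfiguration sequence* is a sequence of independent sets in which any two consecutive sets are comparable under inclusion. Its *value* is the size of its smallest member. We write $\mathsf{opt}_G(A\leftrightsquigarrow B)$ for the largest value of a sequence from $A$ to $B$. Splitting a step into single-vertex steps does not change the value.

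An instance of MMISR is a triple $(G,I_{\rm ini},I_{\rm tar})$. We abbreviate
$$\mathsf{opt}=\mathsf{opt}_G(I_{\rm ini}\leftrightsquigarrow I_{\rm tar}),\qquad \varphi=\min\{|I_{\rm ini}|,|I_{\rm tar}|\}.$$
A *$\rho$-approximation* outputs a number between $\mathsf{opt}/\rho$ and $\mathsf{opt}$. Except in Theorem 5.5, our algorithms can also output a sequence of at least that value. In Theorem 5.1 this last step uses randomness.

A *$\rho$-oracle* for $G$ takes a set $U\subseteq V(G)$ and returns an independent subset of $U$ of size at least $\alpha(G[U])/\rho$. The number $\rho\ge1$ may depend on $G$.

**Graph classes.** All classes are closed under induced subgraphs. A graph is *$\mathcal H$-free* if no member of $\mathcal H$ is an induced subgraph of it. An *induced minor* is obtained by vertex deletions and edge contractions. The subdivided claw $S_{t,t,t}$ consists of three paths with $t$ edges each, sharing one end. The *VC-dimension* of a graph is that of its family of neighbourhoods. A *balanced separator* of an $n$-vertex graph is a set whose deletion leaves components of at most $2n/3$ vertices.

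We need two elementary lemmas. The first is a form of the equivalence of reconfiguration rules in [KMM12].

**Lemma 2.1.** *Let $1\le k\le\mathsf{opt}$, and let $K\subseteq I_{\rm ini}$ and $K'\subseteq I_{\rm tar}$ have size $k$. There is a sequence from $K$ to $K'$ whose sizes alternate between $k$ and $k+1$.*

*Proof.* Any two $k$-subsets of one independent set are joined by such a sequence, by exchanging their vertices one at a time. Any two consecutive members of an optimal sequence share a $k$-subset. Concatenating the resulting sequences proves the lemma. ∎

**Lemma 2.2.** *Let $A$ and $B$ be independent sets. Suppose that each component of $G[A\cup B]$ with an edge contains at most $c$ vertices of $A$. Then a sequence from $A$ to $B$ of value at least $\min\{|A|,|B|\}-c$ can be found in polynomial time.*

*Proof.* First add all isolated vertices of $G[A\cup B]$. Treat the other components $C$ in non-increasing order of $|B\cap C|-|A\cap C|$, each time removing $A\cap C$ and then adding $B\cap C$. Finally remove the vertices outside $B$.

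The sizes attained between components form a concave sequence, which starts at $|A|$ or more and ends at $|B|$ or more. Treating one component lowers the size temporarily by at most $c$. ∎

## 3 Technical overview

### 3.1 Approximation algorithms

**The black-box reduction.** Let $I$ be a member of an optimal sequence. It has a subset $J$ of size $O(\log n)$ that dominates every vertex with many neighbours in $I$. We guess $J$ and run the oracle on $G-N(J)$. The returned set $A$ may be disjoint from $I$, but it has few edges to $I$. In this way, quasi-polynomially many known sets represent all members of the sequence.

These representatives do not yet form a sequence. The representatives $A,A'$ of consecutive members may be completely joined to each other, and we cannot travel through the unknown set $I$. However, most vertices of $I$ have few neighbours in both $A$ and $A'$, and the set of all vertices with this property can be computed. A second oracle call, on that set, returns a bridge with few edges to both $A$ and $A'$. The losses do not accumulate, because we return to full size at each representative and each bridge.

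**Special classes.** It remains to exchange two sets that induce a sparse bipartite graph. Small separators let us do so piece by piece, with almost no loss. For excluded subdivided claws, the fact that bipartite graphs have no triangles lets us construct such separators directly. For excluded forests, a theorem on anticomplete pairs gives constant loss.

**Treewidth.** When the treewidth exceeds the optimum, we cannot afford to empty a separator. We instead guess how the current set meets $O(1/\varepsilon)$ bags, and we find the bridges by a flow computation.

### 3.2 Inapproximability results

Subdividing edges removes every small induced subgraph outside $\mathcal S$ and preserves a constant gap. Replacing vertices by clouds inside a Ramanujan graph removes all short cycles and preserves a polynomial gap.

For degenerate graphs, one side of our instance consists of tuples of vertices of a small-set expansion instance. Each vertex on the other side is adjacent to $d$ weakly correlated tuples. A non-expanding set yields a large anticomplete pair. If all small sets expand, a martingale argument shows that the $d$ tuples hit any fixed set almost as reliably as independent samples would.

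## 4 A black-box reduction to Maximum Independent Set

A pair $(A,B)$ of independent sets of the same size $m$ is *$\beta$-sparse* if $G[A\cup B]$ has at most $\beta m^2$ edges. The two sets may intersect.

For $\lambda\in(0,1]$, a class $\mathcal C$ is *$\lambda$-linkable* if there is $\beta\in(0,1)$ such that
$$\mathsf{opt}_G(A\leftrightsquigarrow B)\ge\lambda m$$
for every $G\in\mathcal C$ and every $\beta$-sparse pair of $m$-sets in $G$. The class is *efficiently* $\lambda$-linkable if such a sequence can be found in polynomial time.

**Theorem 4.1.** *Let $\mathcal C$ be $\lambda$-linkable and let $\varepsilon\in(0,1)$. Given an instance with $G\in\mathcal C$ and a $\rho$-oracle for $G$, one can compute in time $n^{O(\log n)}$ a number $v$ with*
$$(1-\varepsilon)\frac{\lambda}{\rho}\cdot\mathsf{opt}\le v\le\mathsf{opt}.$$
*The time is polynomial if $\mathcal C$ has bounded VC-dimension. If $\mathcal C$ is efficiently $\lambda$-linkable, one also obtains a sequence of value at least $v$.*

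We first show that the heavy neighbours of an independent set can be removed by a small guess.

**Lemma 4.2.** *Let $\eta\in(0,1)$ and let $I$ be an independent set. There is $J\subseteq I$ of size at most $s=\lfloor\eta^{-1}\ln n\rfloor+1$ such that each vertex outside $N(J)$ has at most $\eta|I|$ neighbours in $I$. If $G$ has VC-dimension at most $D$, then $s$ can be taken to depend only on $D$ and $\eta$.*

*Proof.* Call a vertex heavy if it has more than $\eta|I|$ neighbours in $I$. By double counting, for any nonempty set of heavy vertices, some vertex of $I$ is adjacent to at least an $\eta$-fraction of that set. After $s$ greedy choices, at most $(1-\eta)^sn<1$ heavy vertices remain undominated.

For the second statement we use the $\varepsilon$-net theorem [HW87]. In a set system of VC-dimension at most $D$, the members containing more than an $\eta$-fraction of the ground set can all be hit by $O((D/\eta)\log(2D/\eta))$ points. Apply this to the sets $N(v)\cap I$. ∎

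*Proof of Theorem 4.1.* Take $\beta$ from the definition of linkability. Put $\eta=\varepsilon\beta/3$, and take $s$ from Lemma 4.2. For an independent set $A$, let
$$\operatorname{Light}(A)=\{v\in V(G): |N(v)\cap A|\le\beta|A|\}.$$
If $B\subseteq\operatorname{Light}(A)$ is independent and $|B|=|A|$, then $(A,B)$ is $\beta$-sparse.

**Algorithm.** For each $m\in\{1,\dots,n\}$, we build an auxiliary graph.

- **Step 1.** For each independent set $J$ with $|J|\le s$, call the oracle on $V(G)\setminus N(J)$. If the answer has at least $m$ vertices, choose an $m$-subset $A_J$ of it and make it a node.
- **Step 2.** For each two nodes $A,A'$, call the oracle on $\operatorname{Light}(A)\cap\operatorname{Light}(A')$. If the answer has at least $m$ vertices, join $A$ to $A'$ and store an $m$-subset of the answer as their *bridge*.
- **Step 3.** Call a node $A$ *initial* if $|I_{\rm ini}\cap\operatorname{Light}(A)|\ge m$, and *final* if $|I_{\rm tar}\cap\operatorname{Light}(A)|\ge m$. Accept $m$ if a path joins an initial node to a final node.

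We output $v=\lambda m$ for the largest accepted $m$, and $v=0$ if no $m$ is accepted.

**Correctness.** Suppose that $m$ is accepted. List the nodes of the path, with the bridges between them. Put an $m$-subset of $I_{\rm ini}\cap\operatorname{Light}(A)$ before the first node $A$, and a corresponding subset of $I_{\rm tar}$ after the last node. Consecutive sets in this list form $\beta$-sparse pairs. Linking them gives a sequence from $I_{\rm ini}$ to $I_{\rm tar}$ of value at least $\lambda m$. Hence $v\le\mathsf{opt}$, and the sequence can be constructed whenever the links can.

For the other inequality, let $k=\mathsf{opt}\ge1$ and $m=\lceil(1-\varepsilon)k/\rho\rceil$. We show that $m$ is accepted. Take a sequence $I_0,\dots,I_T$ from Lemma 2.1, and sets $J_i\subseteq I_i$ from Lemma 4.2. Since $I_i$ avoids $N(J_i)$, Step 1 creates a node $A_i=A_{J_i}$.

Each vertex of $A_i$ has at most $\eta|I_i|$ neighbours in $I_i$. Counting the edges between the two sets gives
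$$|I_i\setminus\operatorname{Light}(A_i)|\le\frac{\eta|I_i|\,m}{\beta m}=\frac{\varepsilon}{3}|I_i|.\tag{4.1}$$
Thus $I_0\subseteq I_{\rm ini}$ has at least $(1-\varepsilon)k$ vertices in $\operatorname{Light}(A_0)$, so $A_0$ is initial. Likewise, $A_T$ is final.

One of $I_i,I_{i+1}$ has size $k$ and is contained in the other, which has size $k+1$. By (4.1), at most $\varepsilon(2k+1)/3\le\varepsilon k$ vertices of the smaller set lie outside $\operatorname{Light}(A_i)\cap\operatorname{Light}(A_{i+1})$. This intersection therefore contains an independent set of size at least $(1-\varepsilon)k$, and the oracle returns at least $m$ vertices from it. So $A_i$ and $A_{i+1}$ are equal or adjacent, and $m$ is accepted.

**Run time.** For each $m$ there are at most $(n+1)^s$ nodes. The work is polynomial in this number and in $n$. ∎

## 5 Approximation algorithms for special classes of graphs

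We apply Theorem 4.1 in the first three subsections, and then turn to treewidth and degeneracy.

### 5.1 Induced-minor-free graphs and bounded clique-width

Geometric intersection graphs are assumed to come with a representation.

**Theorem 5.1.** *Fix $\varepsilon>0$ and a graph $H$. On $H$-induced-minor-free graphs, a $\rho$-oracle gives a $(1+\varepsilon)\rho$-approximation for MMISR in time $n^{O(\log n)}$. Moreover, MMISR has*

1. *a polynomial-time $(1+\varepsilon)$-approximation on disk graphs and on each class of bounded clique-width;*
2. *a polynomial-time $(2+\varepsilon)$-approximation on intersection graphs of axis-parallel rectangles;*
3. *a quasi-polynomial-time $(1+\varepsilon)$-approximation on intersection graphs of simple polygons.*

Call a class *separable* if for every $\sigma>0$ there is $\theta\in(0,1)$ with the following property. Every connected bipartite member with $n\ge2$ vertices and maximum degree at most $\theta n$ has a balanced separator of size at most $\sigma n$.

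**Lemma 5.2.** *A separable class is $\lambda$-linkable for every $\lambda<1$. It is efficiently so if the separators can be found in polynomial time.*

*Proof.* Put $\delta=(1-\lambda)/4$, $h=\lceil\log_{3/2}(2/\delta)\rceil$, and $\sigma=\delta/(2h)$. Take the corresponding $\theta$, and set $\beta=(\delta\theta)^2$. Let $(A,B)$ be a $\beta$-sparse pair of $m$-sets. The graph $G[A\cup B]$ is bipartite.

Delete its vertices of degree more than $\delta\theta m$. There are at most $2\delta m$ of them. Then perform $h$ rounds. In each round, every component $C$ with more than $\max\{1,\delta m\}$ vertices has maximum degree at most $\theta|C|$, and we delete from it a balanced separator of size at most $\sigma|C|$.

Each round deletes at most $2\sigma m=\delta m/h$ vertices, so the set $W$ of all deleted vertices has size at most $3\delta m$. After the last round, each component with an edge has at most $\delta m$ vertices. Lemma 2.2 joins $A\setminus W$ to $B\setminus W$ with value at least $(1-4\delta)m=\lambda m$. ∎

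*Proof of Theorem 5.1.* Korhonen and Lokshtanov [KL24] proved that an $H$-induced-minor-free graph with $e$ edges has a balanced separator of size $O_H(\sqrt e)$, which can be found in randomised polynomial time. Maximum degree at most $\theta n$ gives $e\le\theta n^2$, so the class is separable. Lemma 5.2 and Theorem 4.1 give the first assertion.

The three geometric classes consist of string graphs, and so they exclude the 1-subdivision of $K_5$ as an induced minor. Disk graphs and rectangle graphs have bounded VC-dimension, since adjacency is a fixed semialgebraic condition. As oracles we use the polynomial-time approximation scheme for disks [EJS05], the polynomial-time $(2+\varepsilon)$-approximation for rectangles [GKM+21], and the quasi-polynomial-time approximation scheme for polygons [AHW19].

Classes of bounded clique-width have bounded VC-dimension, and MIS is polynomial on them [CMR00, OS06]. An expression of bounded width can be computed by [OS06]. A suitable subexpression gives a partition $(X,Y)$ with $|X|,|Y|\le2n/3$, such that the vertices of $X$ have only $O(1)$ distinct neighbourhoods in $Y$. At maximum degree $\Delta$, the set $N(X)\cap Y$ is then a balanced separator of size $O(\Delta)$. So these classes are separable as well. ∎

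### 5.2 Excluding paths and subdivided claws

**Theorem 5.3.** *For every $H\in\mathcal S$ and $\varepsilon>0$, MMISR on $H$-free graphs has a quasi-polynomial-time $(1+\varepsilon)$-approximation.*

The separators come from the following lemma.

**Lemma 5.4.** *Let $G$ be a triangle-free, $S_{t,t,t}$-free graph on $n$ vertices. There is a set $X$ of at most $3t+5$ vertices such that each component of $G-N[X]$ has at most $n/2$ vertices.*

*Proof.* Call a component *big* if it has more than $n/2$ vertices. We may assume that $G$ has a big component. By the Gyárfás path argument [BLM+19, CPPT20], there is an induced path such that deleting its closed neighbourhood leaves no big component. Let $Q=q_1\dots q_r$ be its longest prefix, possibly empty, for which $G-N[Q]$ has a big component $B$. Let $z$ be the next vertex of the path, and let $\partial B=N(B)\setminus B$.

If $\partial B\subseteq N[X]$, then $G-N[X\cup\{z\}]$ has no big component. Indeed, each of its components either avoids $B$ or lies in a component of $G-N[Q\cup\{z\}]$. It thus suffices to dominate $\partial B$ with $3t+4$ vertices. Suppose that this is impossible.

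Each $u\in\partial B$ lies outside $Q$ and has a neighbour on $Q$. Let $i(u)$ be the least index of such a neighbour. Let $X_0$ consist of the first $\min\{t,r\}$ vertices of $Q$. For $j=1,2,3$, choose $u_j\in\partial B\setminus N[X_{j-1}]$ with $i_j=i(u_j)$ as large as possible, and put
$$L_j=\{u_j,q_{i_j},q_{i_j-1},\dots,q_{i_j-t+1}\},\qquad X_j=X_{j-1}\cup L_j\cup\{q_{i_j-t}\}.$$
These choices are possible because $|X_2|\le3t+4$. Also $i_j>t$, because $u_j\notin N[X_0]$. Each $L_j$ induces a path with $t$ edges, from $u_j$ to a vertex that we call $a_j$.

Let $j<j'$. Then $i_{j'}\le i_j$ and $u_{j'}\notin N[X_j]$, so $i_{j'}<i_j-t$. Moreover, $u_j$ has no neighbour on $Q$ before $q_{i_j}$. Hence $L_1,L_2,L_3$ are pairwise anticomplete. The graph $G'=G[B\cup L_1\cup L_2\cup L_3]$ is connected, and $u_j$ is the only vertex of $L_j$ with a neighbour in $B$.

In $G'$, take a shortest path $P$ from $a_1$ to $a_2$. Then take a shortest path $R$ from $a_3$ to a vertex $y$ with a neighbour on $P$. If $y$ has exactly one neighbour on $P$, then $P\cup R$ induces a tree. Otherwise the first and last neighbours of $y$ on $P$ are non-adjacent, as $G$ has no triangle. Deleting the vertices of $P$ strictly between them again leaves an induced tree.

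In either case $a_1,a_2,a_3$ are leaves of the tree, and they span a subdivided claw in it. Its centre has degree three, so it lies in no $L_j\setminus\{u_j\}$. Each leg therefore has at least $t$ edges. This gives an induced $S_{t,t,t}$, a contradiction. ∎

*Proof of Theorem 5.3.* Choose $t$ so that $H$ is an induced subgraph of $t$ disjoint copies of $S_{t,t,t}$. In a bipartite $H$-free graph, take a maximal family of pairwise anticomplete induced copies of $S_{t,t,t}$. It has fewer than $t$ members. Deleting their closed neighbourhoods leaves an $S_{t,t,t}$-free graph, to which Lemma 5.4 applies.

We obtain a balanced separator $N[X]$ with $|X|=O(t^2)$, and exhaustive search finds one in polynomial time. At maximum degree $\Delta\ge1$ its size is $O(t^2\Delta)$. Hence the class of $H$-free graphs is separable. Now apply Lemma 5.2 and Theorem 4.1. The oracle is the quasi-polynomial-time approximation scheme for MIS on $H$-free graphs [CPPT20]. ∎

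### 5.3 Excluding a forest

**Theorem 5.5.** *For every forest $H$ there is a constant $C$ such that the following hold on $H$-free graphs.*

1. *A $\rho$-oracle gives a $C\rho$-approximation for MMISR in time $n^{O(\log n)}$.*
2. *Every instance has a sequence of length $n^{O(\log n)}$ and value at least $\mathsf{opt}/C$.*

We use a theorem of Scott, Seymour, and Spirkl.

**Theorem 5.6 ([SSS23]).** *For every forest $H$ there is $\gamma\in(0,1]$ with the following property. Every $H$-free bipartite graph with sides $A,B$ and at most $|A||B|/2$ edges has an independent set $X$ with $|X\cap A|\ge\gamma|A|$ and $|X\cap B|\ge\gamma|B|$.*

*Proof of Theorem 5.5.* Let $(A,B)$ be a $\frac18$-sparse pair of $m$-sets. If $|A\cap B|\ge m/2$, the sequence $A,A\cap B,B$ has value at least $m/2$. Otherwise Theorem 5.6 applies to the sides $A\setminus B$ and $B\setminus A$. For the resulting set $X$, the sequence
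$$A,\quad X\cap A,\quad X,\quad X\cap B,\quad B$$
has value at least $\gamma m/2$. So the class is $(\gamma/2)$-linkable. Theorem 4.1 with $\varepsilon=1/2$ gives the first assertion, with $C=4/\gamma$.

For the second assertion, run that algorithm with an exact oracle. It produces a list of $n^{O(\log n)}$ sets, and each link takes at most four steps. ∎

### 5.4 Logarithmic treewidth

**Theorem 5.7.** *Let $\varepsilon\in(0,1)$. On graphs of treewidth $w$, a sequence of value at least $(1-\varepsilon)\mathsf{opt}$ can be found in time $(2^wn)^{O(1/\varepsilon)}$.*

*Proof.* Compute a tree decomposition of width at most $2w+1$ with $O(n)$ bags, in time $2^{O(w)}n$ [Kor21]. Fix $1\le k\le\varphi$ and put $c=\lfloor\varepsilon k\rfloor$.

A *frame* is a pair $(Z,X)$, where $Z$ is a union of at most $2/\varepsilon$ bags and $X\subseteq Z$ is independent. A set $I$ *fits* the frame if

- $I\cup X$ is independent and $I\cap Z\subseteq X$; and
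- each component of $G-Z$ contains at most $c$ vertices of $I$.

If $I$ fits a frame, then so do its subsets. We need three further facts.

*(a) Every independent set $I$ of size at most $k+1$ fits a frame.* Root the decomposition. While more than $c$ vertices of $I$ are unmarked, select a lowest node such that the bags of its subtree contain more than $c$ of them, and mark all vertices in those bags. This selects at most $(k+1)/(c+1)\le2/\varepsilon$ nodes. Let $Z$ be the union of the selected bags, and let $X=I\cap Z$.

A component of $G-Z$ is either never marked or marked all at once. In the latter case it lies below a single child of the selected node. In both cases it contains at most $c$ vertices of $I$.

*(b) Two sets $A,B$ of size at least $k$ that fit the same frame can be joined with value at least $k-c$.* The vertices of $(A\cup B)\cap Z$ are isolated in $G[A\cup B]$. Every other component of $G[A\cup B]$ lies in a component of $G-Z$, so Lemma 2.2 applies.

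*(c) A largest set fitting two given frames $(Z,X)$ and $(Z',X')$ can be found in time $2^{O(w)}n^{O(1)}$.* Such a set lies in
$$U=V(G)\setminus\big((Z\setminus X)\cup N(X)\cup(Z'\setminus X')\cup N(X')\big).$$
The first frame partitions $U$ into pairwise anticomplete parts. These are $U\cap Z$, which has no capacity, and the intersections of $U$ with the components of $G-Z$, each of capacity $c$. The second frame gives a second such partition.

The intersections $P\cap P'$ of a part of each kind are pairwise anticomplete. So we only need to choose, for each intersection, a number of vertices between $0$ and $\alpha(G[P\cap P'])$, subject to the capacities of the parts. This is an integral maximum flow problem. The independence numbers are computed by dynamic programming on the decomposition.

**Algorithm.** Fix $k$-subsets $K\subseteq I_{\rm ini}$ and $K'\subseteq I_{\rm tar}$. Using (c), join two frames if some set of size at least $k$ fits both. Search for a path from a frame that $K$ fits to a frame that $K'$ fits. By (b), such a path gives a sequence of value at least $(1-\varepsilon)k$. Return the best sequence over all $k$, or the sequence through $\emptyset$ if none is found.

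**Correctness.** Let $k=\mathsf{opt}\ge1$. By (a), each member of the sequence from Lemma 2.1 fits a frame. The smaller of two consecutive members fits both of their frames. Hence the search succeeds.

**Run time.** There are $(2^wn)^{O(1/\varepsilon)}$ frames, and each pair is handled by (c). ∎

### 5.5 Degenerate graphs

**Theorem 5.8.** *For every fixed $d\ge3$, MMISR on $d$-degenerate graphs has a polynomial-time $(64d/\ln d)$-approximation.*

*Proof.* If $\varphi<32d$, Lemma 2.1 lets us solve the instance exactly, by a search over sets of constant size. Assume that $\varphi\ge32d$, and put
$$s=\Big\lfloor\frac{\varphi\ln d}{32d}\Big\rfloor\ge\frac{\varphi\ln d}{64d}.$$
Choose $\varphi$-subsets $A\subseteq I_{\rm ini}$ and $B\subseteq I_{\rm tar}$. The graph $G[A\cup B]$ has at most $2d\varphi$ edges. So the set $T$ of vertices of $B$ with at most $4d$ neighbours in $A$ has size at least $\varphi/2$.

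Start with $S=\emptyset$ and repeat the following $s$ times: add to $S$ a vertex of $A\setminus S$ with the fewest neighbours in $T$, and delete those neighbours from $T$. As $|A\setminus S|\ge\varphi/2$, each iteration deletes at most a fraction $8d/\varphi\le1/4$ of $T$. At the end,
$$|T|\ge\frac\varphi2\,e^{-16ds/\varphi}\ge\frac{\varphi}{2\sqrt d}\ge s.$$
The sequence $I_{\rm ini},S,S\cup T,T,I_{\rm tar}$ has value $s$, while $\mathsf{opt}\le\varphi$. ∎

## 6 Inapproximability results

### 6.1 Finitely many forbidden induced subgraphs

Our reductions start from the following known results.

**Theorem 6.1 ([Ohs23, HO24]).** *There are $\varepsilon_0,\gamma_0>0$ such that MMISR is PSPACE-hard to approximate within $1+\varepsilon_0$ on graphs of maximum degree three, and within $n^{\gamma_0}$ on general graphs.*

In this subsection, $\mathcal H$ is finite and $h\ge3$ bounds the order of its members. We write $\mathsf{opt}'$ for the optimum of the instance that a reduction produces.

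**Theorem 6.2.** *If $\mathcal H\cap\mathcal S=\emptyset$, then MMISR on $\mathcal H$-free graphs is PSPACE-hard to approximate within some constant greater than one.*

*Proof.* Let $G$ have maximum degree three, and let $n$ be large. If $n\ge12\varphi$, delete the closed neighbourhoods of a $\varphi$-subset of each endpoint. At least $4\varphi$ vertices remain, and they contain an independent set of size $\varphi$. Passing through this set shows that $\mathsf{opt}=\varphi$.

We may therefore assume that $\varphi>n/12$. Any $\lfloor\varphi/4\rfloor$ vertices of $I_{\rm ini}$ leave at least $\varphi/4$ vertices of $I_{\rm tar}$ without a neighbour among them. So $\mathsf{opt}\ge\lfloor\varphi/4\rfloor\ge n/50$.

**Reduction.** Orient the edges of $G$ arbitrarily. Form $G'$ by replacing each arc $uv$ with a path $u,x_1,\dots,x_{2h},v$. Every induced subgraph of $G'$ on at most $h$ vertices belongs to $\mathcal S$, so $G'$ is $\mathcal H$-free.

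Extend an independent set $I$ of $G$ to a set $\widehat I$ as follows. On the path of $uv$, take the even-indexed vertices if $u\in I$, and the odd-indexed vertices otherwise. Then $\widehat I$ is independent and has size $|I|+M$, where $M=h|E(G)|$. The new endpoints are $\widehat I_{\rm ini}$ and $\widehat I_{\rm tar}$.

**Correctness.** We claim that
$$\mathsf{opt}+M-h\le\mathsf{opt}'\le\mathsf{opt}+M.\tag{6.1}$$
To simulate the addition of $u$, switch the paths leaving $u$ from odd to even, one at a time, and then add $u$. Each switch temporarily loses $h$ vertices. Removals are simulated in reverse. This proves the lower bound.

For an independent set $I'$ of $G'$, let $\pi(I')$ consist of those vertices of $I'\cap V(G)$ that have no in-neighbour (in $G$) belonging to $I'$. This set is independent in $G$, and $\pi(\widehat I)=I$. A path with both ends in $I'$ has at most $h-1$ inner vertices in $I'$, and any other path has at most $h$. Hence $|\pi(I')|\ge|I'|-M$.

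If $I''=I'\cup\{v\}$ with $v\notin I'$, then $\pi(I'')\subseteq\pi(I')\cup\{v\}$. It follows that $|\pi(I')\cap\pi(I'')|\ge|I'|-M$. Projecting a sequence of single-vertex steps and inserting these intersections proves the upper bound.

Finally, $M\le3hn/2\le75h\cdot\mathsf{opt}$. By (6.1), a $(1+\varepsilon)$-approximation of $\mathsf{opt}'$ determines $\mathsf{opt}$ up to an additive error of $76h\varepsilon\cdot\mathsf{opt}+h$. For small constant $\varepsilon$ and large $n$, this is a $(1+\varepsilon_0)$-approximation. ∎

**Theorem 6.3.** *If $\mathcal H$ contains no forest, then MMISR on $\mathcal H$-free graphs is PSPACE-hard to approximate within $n^\gamma$ for some $\gamma>0$.*

The reduction uses the Ramanujan graphs of Lubotzky, Phillips, and Sarnak.

**Theorem 6.4 ([LPS88]).** *Let $p<q$ be primes congruent to $1$ modulo $4$, with $p$ a quadratic residue modulo $q$. In time polynomial in $q$, one can construct a $(p+1)$-regular graph on $q(q^2-1)/2$ vertices with girth at least $2\log_pq$. All its eigenvalues except the largest have absolute value at most $2\sqrt p$.*

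*Proof of Theorem 6.3.* Let $G$ be an arbitrary graph on $n$ vertices.

**Reduction.** Choose the least prime $p\equiv1\pmod{16n^4}$, and then the least prime $q\equiv1\pmod{4p^h}$. Both are polynomial in $n$ by Linnik's theorem, and $p$ is a residue modulo $q$ by quadratic reciprocity. Let $X$ be the graph of Theorem 6.4. Its girth exceeds $h$.

Choose disjoint sets $X_v\subseteq V(X)$, for $v\in V(G)$, each of size $b=\lfloor|V(X)|/n\rfloor$. The graph $G'$ has vertex set $\bigcup_vX_v$. Its edges are the edges of $X$ that join $X_u$ to $X_v$ for some $uv\in E(G)$. Every member of $\mathcal H$ has a cycle of length at most $h$, so $G'$ is $\mathcal H$-free. The new endpoints are obtained by replacing each vertex $v$ with $X_v$.

**Correctness.** The same replacement, applied to a whole sequence, shows that $\mathsf{opt}'\ge b\cdot\mathsf{opt}$.

By the expander mixing lemma, anticomplete sets $S,T$ in $X$ satisfy
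$$\sqrt{|S||T|}\le\frac{2|V(X)|}{\sqrt p}<\frac{|V(X)|}{2n^2}\le\frac bn.$$
So, for an independent set $I'$ of $G'$, the set $\pi(I')=\{v:|I'\cap X_v|\ge b/n\}$ is independent in $G$. The map $\pi$ preserves inclusions and sends the new endpoints to the old ones. Also $|I'|<b(|\pi(I')|+1)$. Therefore
$$b\cdot\mathsf{opt}\le\mathsf{opt}'<b(\mathsf{opt}+1).$$

By Lemma 2.1 we can test in polynomial time whether $\mathsf{opt}\ge1$. If so, and $y$ is a $\rho$-approximation of $\mathsf{opt}'$, then $\max\{1,\lfloor y/b\rfloor\}$ is a $2\rho$-approximation of $\mathsf{opt}$. Since $G'$ has $n^{O(1)}$ vertices, Theorem 6.1 completes the proof. ∎

Theorems 5.3, 5.5, 6.2, and 6.3 together give the classification.

**Theorem 6.5 (Trichotomy).** *Let $\mathcal H$ be a finite set of graphs, and consider MMISR on $\mathcal H$-free graphs.*

1. *If $\mathcal H$ meets $\mathcal S$, there is a quasi-polynomial-time approximation scheme.*
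2. *If $\mathcal H$ misses $\mathcal S$ but contains a forest, there are constants $c,C>1$ such that $c$-approximation is PSPACE-hard, while distinguishing $\mathsf{opt}\ge k$ from $\mathsf{opt}<k/C$ is in $\mathsf{NTIME}(n^{O(\log n)})$.*
3. *If $\mathcal H$ contains no forest, $n^\gamma$-approximation is PSPACE-hard for some $\gamma>0$.*

An NP oracle can simulate an exact MIS oracle. Hence, unless PSPACE is contained in quasi-polynomial time with an NP oracle, the theorem also classifies quasi-polynomial black-box reductions. The loss is $1+\varepsilon$ in the first case, a larger constant in the second, and polynomial in the third.

### 6.2 Degenerate bipartite graphs

**Theorem 6.6.** *Assume SSEH and $\mathsf{NP}\not\subseteq\mathsf{BPP}$. For every sufficiently large fixed $d$, MMISR on $d$-degenerate bipartite graphs has no polynomial-time approximation within $d/(65\ln d)$.*

In a regular graph $\Gamma=(V,E)$, let $\Phi(S)$ be the probability that a random neighbour of a random vertex of $S$ lies outside $S$. SSEH [RS10] states that for every $\eta>0$ there is $\delta>0$ for which the following cases are NP-hard to distinguish.

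- **Yes:** some set $S$ of size $\delta|V|$ has $\Phi(S)\le\eta$.
- **No:** every set $S$ of size $\delta|V|$ has $\Phi(S)\ge1-\eta$.

We may assume that $|V|$ is large and that $\delta\le2\eta$. Indeed, if $\delta>2\eta$, a random choice of $S$ shows that there are no large No instances. We write $\mu$ for the uniform measure on $V$.

**Reduction.** Put $\tau=d^{3/2}$ and $\eta=e^{-\tau}/(10^4\tau^5)$, and take $\delta$ from SSEH. Set
$$r=\Big\lceil\frac1{4d^3\delta}\Big\rceil,\qquad R=d^3r,\qquad p=\frac{16\ln d}{d}.$$
Then $1/4\le R\delta\le1/2$. Let $L=V^R$ and $\ell=|L|$.

A *sample* is a list of $d$ elements of $L$. To draw it, choose $a\in V^r$ uniformly, and then generate each of the $d$ elements independently as follows.

- **Step 1.** For $j\le r$, let $b_j$ be a random neighbour of $a_j$.
- **Step 2.** For $r<j\le R$, let $b_j$ be uniform in $V$.
- **Step 3.** Output a uniformly random permutation of $(b_1,\dots,b_R)$.

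Let $M$ consist of $32d^3\ell$ independent samples. The graph $G$ has sides $L$ and $M$, and each sample is adjacent to its elements. The vertices of $M$ have degree at most $d$, so $G$ is $d$-degenerate. We set $I_{\rm ini}=L$ and $I_{\rm tar}=M$. Since $R$ is constant, the reduction takes polynomial time.

**Correctness.** We begin with completeness.

**Lemma 6.7.** *In the Yes case, $\mathsf{opt}\ge\ell/2$ with probability $1-o(1)$.*

*Proof.* Let $L_0$ consist of the tuples with no coordinate in $S$. Then $|L_0|\ge(1-R\delta)\ell\ge\ell/2$.

Fix $j\le r$. With probability at least $\delta(1-d\eta)\ge\delta/2$, the vertex $a_j$ and all $d$ neighbours drawn for it lie in $S$. These events are independent for different $j$, and each of them implies that the sample avoids $L_0$. So a sample avoids $L_0$ with probability at least $1-e^{-r\delta/2}\ge1/(16d^3)$.

By the Chernoff bound, the set $M_0$ of such samples has size at least $\ell$ with probability $1-o(1)$. The sequence $L,L_0,L_0\cup M_0,M_0,M$ then has value at least $\ell/2$. ∎

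Soundness rests on the following hitting property.

**Lemma 6.8.** *In the No case, for every $A\subseteq L$ with $|A|\ge p\ell$, a sample avoids $A$ with probability at most $2d^{-8}$.*

*Proof.* Let $f(b)$ be the probability that a random permutation of $b$ lies in $A$. Define the martingale
$$g_j=\mathbb E[f(b)\mid a_1,\dots,a_j],\qquad 0\le j\le r.$$
By regularity, $b$ is uniform in $L$, so $g_0\ge p$. The probability of avoiding $A$ is
$$\mathbb E(1-g_r)^d\le\Pr[g_r\le p/2]+e^{-pd/2}=\Pr[g_r\le p/2]+d^{-8}.\tag{6.2}$$

*The increments have small variance.* Fix $j\le r$ and $a_1,\dots,a_{j-1}$. For $y\in V^{R-j+1}$, let $F(y)=\mathbb E f(b_1,\dots,b_{j-1},y)$. This function is symmetric, takes values in $[0,1]$, and has mean $g_{j-1}$. Put
$$\psi(v)=\mathbb E[F(y)\mid y_1=v]-g_{j-1}.$$
The functions $\psi(y_i)$ are mutually orthogonal projections of $F-g_{j-1}$. Hence $(R-j+1)\,\mathbb E\psi^2\le\operatorname{Var}F\le1/4$, which gives $\mathbb E\psi^2\le1/R$.

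Let $u(v)$ be the average of $\psi$ over the neighbours of $v$. Then $g_j-g_{j-1}=u(a_j)$. We have $|u|\le1$, $\mathbb Eu=0$, and $\mathbb Eu^2\le1/R$.

*Large increments are rare.* Let
$$Y=\{v:|\psi(v)|>1/(2\tau)\},\qquad Z=\{v:|u(v)|>1/\tau\}.$$
Markov's inequality gives $\mu(Y\cup Z)\le5\tau^2/R\le20\tau^2\delta$. Split $Y\cup Z$ into at most $60\tau^2$ parts of size at most $\delta|V|/2$. Any two parts lie in a common set of size $\delta|V|$. In the No case, a random edge has both ends in such a set with probability at most $\eta\delta$. So it has both ends in $Y\cup Z$ with probability at most $3600\tau^4\eta\delta$.

Since $|\psi|\le1$, each vertex of $Z$ has at least a fraction $1/(2\tau)$ of its neighbours in $Y$. Consequently,
$$\mu(Z)\le7200\tau^5\eta\delta\le e^{-\tau}/R.$$

*Concentration.* For $|x|\le\tau$ we have $e^x\le1+x+x^2+e^\tau\mathbf 1[|x|>1]$. Therefore
$$\mathbb E\,e^{-\tau u(a_j)}\le1+\frac{\tau^2+1}{R}.$$
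This holds for every choice of $a_1,\dots,a_{j-1}$. Multiplying over $j$ gives
$$\mathbb E\,e^{-\tau(g_r-g_0)}\le e^{r(\tau^2+1)/R}\le e^2.$$
Thus $\Pr[g_r\le p/2]\le e^{2-\tau p/2}\le d^{-8}$, and (6.2) proves the lemma. ∎

*Proof of Theorem 6.6.* Let $s=\lceil p\ell\rceil$. In the No case, Lemma 6.8 bounds the probability that some $s$-subset of $L$ is anticomplete to some $s$-subset of $M$ by
$$\binom{\ell}{s}\binom{32d^3\ell}{s}(2d^{-8})^s\le\Big(\frac{64e^2d^{-5}}{p^2}\Big)^s\le(64e^2d^{-3})^s=o(1).$$

Suppose that there is no such pair. Any sequence of single-vertex steps from $L$ to $M$ has a member with exactly $s$ vertices in $L$. That member has fewer than $s$ vertices in $M$, so $\mathsf{opt}<2s$.

By Lemma 6.7, the ratio between the two cases is at least $\ell/(4s)$, which exceeds $d/(65\ln d)$ for large $\ell$. An approximation within that factor would therefore solve an NP-hard problem in BPP. ∎

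**Remark 6.8.** Without SSEH, the factor $\Omega(d/\log^2d)$ is NP-hard under randomised reductions, already at maximum degree $d$. It suffices to replace the Ramanujan gadget in the reduction of [HOST26] with a random one.

By [BK22], it is NP-hard under randomised reductions to distinguish $\alpha(G)=\Omega(n/\log d)$ from $\alpha(G)=O(n\log d/d)$ at maximum degree $d$. Add to $G$ the union of $d$ random perfect matchings between two new $n$-sets, and take these sets as the endpoints. Let $s=\lceil3n\ln d/d\rceil$. The two new sets contain an anticomplete pair of $s$-sets with probability at most $(en/s)^{2s}e^{-s^2d/n}=o(1)$. If they do not, the argument above gives $\alpha(G)\le\mathsf{opt}\le\alpha(G)+2s$.

## References

- **[AHW19]** A. Adamaszek, S. Har-Peled, A. Wiese. Approximation schemes for independent set and sparse subsets of polygons. *J. ACM*, 2019.
- **[Ale82]** V. E. Alekseev. The effect of local constraints on the complexity of determination of the graph independence number. *Combinatorial-Algebraic Methods in Applied Mathematics*, 1982.
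- **[BBM24]** V. Bartier, N. Bousquet, M. Mühlenthaler. Independent set reconfiguration in $H$-free graphs. Preprint, 2024.
- **[BJM18]** M. de Berg, B. M. P. Jansen, D. Mukherjee. Independent-set reconfiguration thresholds of hereditary graph classes. *Discrete Appl. Math.*, 2018.
- **[BK22]** A. Bhangale, S. Khot. UG-hardness to NP-hardness by losing half. *Theory of Computing*, 2022.
- **[BKW14]** P. Bonsma, M. Kamiński, M. Wrochna. Reconfiguring independent sets in claw-free graphs. *SWAT*, 2014.
- **[BLM+19]** G. Bacsó, D. Lokshtanov, D. Marx, M. Pilipczuk, Z. Tuza, E. J. van Leeuwen. Subexponential-time algorithms for maximum independent set in $P_t$-free and broom-free graphs. *Algorithmica*, 2019.
- **[BTTW20]** É. Bonnet, S. Thomassé, X. T. Tran, R. Watrigant. An algorithmic weakening of the Erdős–Hajnal conjecture. *ESA*, 2020.
- **[CCL+25]** M. Chudnovsky, J. Codsi, D. Lokshtanov, M. Milanič, V. Sivashankar. Tree independence number V. Walls and claws. Preprint, 2025.
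- **[CMR00]** B. Courcelle, J. A. Makowsky, U. Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. *Theory Comput. Syst.*, 2000.
- **[CPPT20]** M. Chudnovsky, M. Pilipczuk, M. Pilipczuk, S. Thomassé. Quasi-polynomial time approximation schemes for the maximum weight independent set problem in $H$-free graphs. *SODA*, 2020.
- **[DP09]** N. Derhy, C. Picouleau. Finding induced trees. *Discrete Appl. Math.*, 2009.
- **[EJS05]** T. Erlebach, K. Jansen, E. Seidel. Polynomial-time approximation schemes for geometric intersection graphs. *SIAM J. Comput.*, 2005.
- **[GKM+21]** W. Gálvez, A. Khan, M. Mari, T. Mömke, M. R. Pittu, A. Wiese. A $(2+\varepsilon)$-approximation algorithm for maximum independent set of rectangles. arXiv:2106.00623.
- **[GKM+25]** V. Guruswami, Karthik C. S., P. Manurangsi, X. Ren, K. Wu. On inapproximability of reconfiguration problems: PSPACE-hardness and some tight NP-hardness results. arXiv:2312.17140.
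- **[GLM+24]** P. Gartland, D. Lokshtanov, T. Masařík, M. Pilipczuk, M. Pilipczuk, P. Rzążewski. Maximum weight independent set in graphs with no long claws in quasi-polynomial time. *STOC*, 2024.
- **[HO24]** S. Hirahara, N. Ohsaka. Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems. *STOC*, 2024.
- **[HO26]** S. Hirahara, N. Ohsaka. Optimal PSPACE-hardness of approximating $q$-CSP reconfiguration. arXiv:2607.28099.
- **[HOST26]** H. P. Hoang, N. Ohsaka, R. Saito, Y. Tamura. On (in)approximability of MaxMin independent set reconfiguration. arXiv:2604.26714.
- **[HW87]** D. Haussler, E. Welzl. $\varepsilon$-nets and simplex range queries. *Discrete Comput. Geom.*, 1987.
- **[IDH+11]** T. Ito, E. D. Demaine, N. J. A. Harvey, C. H. Papadimitriou, M. Sideri, R. Uehara, Y. Uno. On the complexity of reconfiguration problems. *Theoret. Comput. Sci.*, 2011.
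- **[KL24]** T. Korhonen, D. Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. *SODA*, 2024.
- **[KMM12]** M. Kamiński, P. Medvedev, M. Milanič. Complexity of independent set reconfigurability problems. *Theoret. Comput. Sci.*, 2012.
- **[Kor21]** T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. *FOCS*, 2021.
- **[KW82]** D. J. Kleitman, K. J. Winston. On the number of graphs without 4-cycles. *Discrete Math.*, 1982.
- **[Lov26]** S. Lovett. Approximating independent sets using additive combinatorics. arXiv:2610.25047.
- **[LPS88]** A. Lubotzky, R. Phillips, P. Sarnak. Ramanujan graphs. *Combinatorica*, 1988.
- **[Man18]** P. Manurangsi. Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the small set expansion hypothesis. *Algorithms*, 2018.
- **[Man26]** P. Manurangsi. Improved approximation algorithm for maximum balanced biclique. arXiv:2604.27141.
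- **[Ohs23]** N. Ohsaka. Gap preserving reductions between reconfiguration problems. *STACS*, 2023.
- **[OS06]** S. Oum, P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B*, 2006.
- **[Pol74]** S. Poljak. A note on stable sets and colorings of graphs. *Comment. Math. Univ. Carolin.*, 1974.
- **[RS10]** P. Raghavendra, D. Steurer. Graph expansion and the unique games conjecture. *STOC*, 2010.
- **[RST12]** P. Raghavendra, D. Steurer, M. Tulsiani. Reductions between expansion problems. *CCC*, 2012.
- **[SSS23]** A. Scott, P. Seymour, S. Spirkl. Pure pairs. IV. Trees in bipartite graphs. *J. Combin. Theory Ser. B*, 2023.
- **[Wro18]** M. Wrochna. Reconfiguration in bounded bandwidth and tree-depth. *J. Comput. Syst. Sci.*, 2018.
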